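# Phase Transition for a 1d Long-Range Majority Rule: A Multiscale Proof without Detailed Balance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dyson showed that the Ising chain with couplings $r^{-\alpha}$ orders at low temperature when $1<\alpha<2$. We prove the corresponding statement, for the same exponents, for a dynamics that violates detailed balance. Each site of $\mathbb Z$ repeatedly adopts the majority among its two neighbours and a third site, drawn at distance $r$ with probability of order $r^{-\alpha}$. Under small symmetric noise, this automaton has two distinct invariant measures. No Gibbs measure enters the proof. The energy estimate is replaced by a lower bound on the mobility of a domain wall, obtained by induction over scales.

## 1 Introduction

In this paper we prove that long-range interactions can order a one-dimensional system that has no underlying Hamiltonian. Fix $1<\alpha<2$ and a symmetric probability $p$ on the odd integers such that $p(y)|y|^{\alpha}$ is bounded above and away from zero. We study the probabilistic cellular automaton on $\{-1,+1\}^{\mathbb Z}$ given by
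$$
\sigma_{t}(x)=\begin{cases}\operatorname{maj}\big(\sigma_{t-1}(x-1),\ \sigma_{t-1}(x+1),\ \sigma_{t-1}(x+Y_{x,t})\big)&\text{with probability }1-\varepsilon,\\ \text{a uniformly random sign}&\text{with probability }\varepsilon,\end{cases}\tag{1.1}
$$
where $Y_{x,t}$ has law $p$ and all choices are independent. Our result, Theorem 4.2, is that **for every $1<\alpha<2$ and all small $\varepsilon>0$, the automaton has two distinct invariant measures**. Their magnetizations tend to $\pm1$ as $\varepsilon\to0$.

In equilibrium, the transition was established by Dyson [6] in 1969 for $1<\alpha<2$, and by Fröhlich and Spencer [7] in 1982 for $\alpha=2$. The contours of [7] were developed further in [3, 13], and Affonso, Bissacot, Corsini and Welsch [1] extended the contour proof to all $\alpha\in(1,2]$. A low-temperature cluster expansion was given recently in [2]. These results imply that the Glauber dynamics of the chain is not ergodic. They give no information on a rule whose invariant measures are unknown.

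Out of equilibrium, Toom [14] proved the stability of monotone eroders, which yields two-phase majority rules in dimension two. On the line, Gray [9] showed that the nearest-neighbour majority rule is ergodic at small noise. Gács [8] built a non-ergodic one-dimensional automaton by an elaborate self-simulation. Jahnel and Köppl [11] constructed non-ergodic irreversible long-range systems on $\mathbb Z$, by designing the rates around the Gibbs measures of the long-range XY model.

For simple irreversible rules with spin-flip symmetry, Grinstein, Jayaprakash and He [10] argued in 1985 that one should expect Ising behaviour. Corberi, dello Russo and Smaldone [4] simulated majority rules on $\mathbb Z$ with power-law sampling and found the coarsening exponents of the Dyson chain. The equilibrium picture cannot be taken for granted, however: simulations of a nonreciprocal two-species chain [15] indicate that its static order is lost for every $\alpha>1$. We know of no earlier proof of an ordered phase for an irreversible power-law majority rule on $\mathbb Z$, for any $\alpha>1$.

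### 1.1 Some remarks on the absence of detailed balance

On a long ring, the transition probability from $\sigma$ to $\sigma'$ is $\prod_x e^{\sigma'_xg_x(\sigma)}/(2\cosh g_x(\sigma))$ for certain functions $g_x$. Detailed balance would make $\sum_x\sigma'_xg_x(\sigma)-\sum_x\sigma_xg_x(\sigma')$ the sum of a function of $\sigma$ and a function of $\sigma'$. Flipping $\sigma'_x$ would then show that $g_x$ is affine. But $g_x$ depends on $\sigma_{x+3}$ exactly when $\sigma_{x-1}\ne\sigma_{x+1}$. Hence (1.1) is irreversible.

The difficulty is visible on a single droplet of length $L$. The votes that jump over it give its walls an inward drift of order $L^{1-\alpha}$. Meanwhile the noise disturbs the walls at a rate of order $\varepsilon$, whatever $L$ is. For large droplets the disturbance is much stronger than the drift, so it cannot be treated as an error term. It has to be cancelled by symmetry, and the drift has to be shown to survive the cancellation.

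### 1.2 Comparison with the equilibrium case

Two features of the contour arguments remain useful. As in [7] and [8], defects are grouped into clusters that are far apart compared with their size. As in the energy estimates of [13] and [1], the effect of other clusters is bounded *relative* to the effect one wants to keep, through a ratio of tails of the interaction. This is done in (4.1). It allows a separation that is only a fixed multiple of the size, which our induction requires.

There is no analogue of the energy itself. We use instead that adding one plus spin to a perfect step translates the step, so the expected gain is known exactly at all later times. This observation is familiar from Durrett's treatment of the edge speed in oriented percolation [5]. Our main task is to transfer it to a wall surrounded by noise. Treating a weak push as a change of measure is also a standard device, used for the Einstein relation in [12].

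### 1.3 Outline of the proof

We prove three statements for all large scales $r$, by a joint induction.

- $(B_r)$: each phase is stable and forgets its past quickly, even if all votes from beyond distance $r$ are hostile.
- $(W_r)$: a wall fluctuates almost diffusively, and changing a single vote at the wall shifts its expected later position by at least $1$.
- $(C_r)$: a wide mixed region between the two phases collapses to a narrower one.

Statement $(W_r)$ shows that a push of strength $L^{1-\alpha}$ beats the fluctuations at length $L$. This is where $\alpha<2$ is used. It implies $(C_r)$, and together with $(B_r)$ it implies $(B_R)$ at a much larger scale $R$. In turn, $(W_r)$ follows from $(B)$ and $(C)$ at much smaller scales.

Section 2 contains the construction and the basic estimates. Section 3 deals with $(W)$ and $(C)$. Section 4 proves $(B)$ and the theorem.

## 2 Preliminaries

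### 2.1 Processes as functions of a random field

Since $Y$ is odd, the points of $\mathbb L=\{(x,t):x+t\text{ odd}\}$ evolve independently of the others, and we work on $\mathbb L$. Row $t$ is $\mathbb Z_t=\{x:x+t\text{ odd}\}$. Intervals and boxes are understood to be intersected with the lattice.

To each $z=(x,t)$ attach independent variables $\omega_z=(N_z,Y_z,U_z)$. The *noise* $N_z$ equals $0,+1,-1$ with probabilities $1-\varepsilon,\varepsilon/2,\varepsilon/2$. The *query* $Y_z$ has law $p$, and $U_z$ is uniform on $[0,1]$. The *parents* of $z$ are $(x\pm1,t-1)$ and the *target* $(x+Y_z,t-1)$. The $\sigma$-algebra $\mathcal F_t$ contains the rows up to $t$ and any auxiliary randomness used up to that time. Later rows are independent of it.

All our processes satisfy, after their starting time,
$$
\sigma(z)=N_z\ \text{ if }N_z\ne0,\qquad \sigma(z)=\operatorname{maj}\big(\sigma(x-1,t-1),\sigma(x+1,t-1),\theta_z\big)\ \text{ otherwise},
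$$
for some *vote* $\theta_z=\pm1$. A process is *$r$-admissible* if $\theta_z$ is its value at the target whenever $|Y_z|\le r$. We use three rules for the remaining votes.

- The *lower $r$-dynamics* takes $\theta_z=-1$ when $|Y_z|>r$.
- The *upper $r$-dynamics* takes $\theta_z=+1$ when $|Y_z|>r$.
- The dynamics $\Phi_\rho$ is $\rho$-admissible. When $|Y_z|>\rho$, it takes $\theta_z=+1$ if $U_z<1/2$, and $\theta_z=-1$ otherwise.

All three are monotone. The law of $\Phi_\rho$ is invariant under reflection and under spin flip. For $a\notin\mathbb Z_t$, the *step at $a$* is the configuration equal to $+1$ on the left of $a$ and to $-1$ on its right.

Fix the constants
$$
\gamma=\tfrac{\alpha-1}2,\quad b=\big\lceil\tfrac{30}{2-\alpha}\big\rceil,\quad k=\big\lceil\tfrac{3b+3}{\gamma}\big\rceil,\quad H=40b^3,\quad B=2+\big\lceil\tfrac{13H}{\alpha-1}\big\rceil,
$$
$$
A=B+12H+14(k+1),\qquad m=4(k+1),\qquad n_0=\lceil 11kA/\gamma\rceil .
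$$
The letter $C$ denotes constants depending only on $p$. Scales are integers $r\ge r_0$, where $r_0$ is large depending on $p$, and our inequalities are asserted for such $r_0$. Finally, $\varepsilon\le1/2$ is small depending on $r_0$.

### 2.2 Backgrounds and bad points

Let $\eta_r^+(x,t)$ be the value at $(x,t)$ of the lower $r$-dynamics started from all plus at time $t-r$. Define $\eta_r^-$ likewise, with the upper $r$-dynamics and all minus. A point is *$r$-dirty* if $\eta_r^+=-1$ or $\eta^-_r=+1$ there.

A *path* is a sequence of points, each followed by one of its parents. The length of a step is its horizontal displacement. A path is *dirty* if all its points, except possibly the first, are dirty. Let $\mathcal K_r(z)$ be the union of the dirty paths from $z$ whose steps have length at most $r^2$.

**Definition 2.1.** A point $z$ is *$r$-bad* if $|\mathcal K_r(z)|>r^\gamma$, or if $\eta^+_r$ violates the rule of the lower $r$-dynamics at $z$, or if $\eta_r^-$ violates the rule of the upper $r$-dynamics at $z$.

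The dirtiness of $(x,t)$ depends only on $\omega$ in $[x-r^2,x+r^2]\times(t-r,t]$. Its badness depends only on $\omega$ in $[x-2r^3,x+2r^3]\times(t-3r,t]$. The first inductive statement is
$$
(B_r)\qquad\qquad \mathbb P(z\text{ is }r\text{-bad})\le r^{-A},\qquad \mathbb P(\eta^+_r(z)=-1)\le \frac3{r_0}-\frac1r .
$$

**Lemma 2.2.** Let $\sigma$ be $r$-admissible, and suppose that $[y,y']\times(s,t]$ contains no $r$-bad point. If $\sigma\ge\eta_r^+$ on $[y,y']$ at time $s$, then $\sigma\ge\eta^+_r$ on $[y+r(t-s),y'-r(t-s)]$ at time $t$. The same holds for the inequality $\sigma\le\eta_r^-$.

*Proof.* The lower rule is monotone and has range $r$. It is obeyed by $\eta^+_r$, and it bounds the update of $\sigma$ from below. Induct on $t$. ∎

**Lemma 2.3.** Assume $(B_r)$. Give the points of a row deterministic weights in $[0,r^{-5}]$ with sum $1$. With probability at least $1-e^{-\sqrt r}$, the $r$-dirty points have total weight at most $1/10$.

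*Proof.* The mean is at most $6/r_0\le1/20$. Within a residue class modulo $2r^2+1$, the indicators of dirtiness are independent. The squared weights sum to at most $r^{-5}$. By Hoeffding's inequality, a class exceeds its mean by $1/(20(2r^2+1))$ with probability at most $e^{-r/C}$. Sum over the classes. ∎

### 2.3 Exploring the past

Given $z$, we run the following exploration, whose first *root* is $z$. A root $y$ is processed by a breadth-first search of $\mathcal K_r(y)$, in which we read the queries of the first $\lfloor r^\gamma\rfloor$ points, or of all points if there are fewer. Whenever we read a new query longer than $r^2$, its target becomes a root.

We stop when no root is left, or when $n_0$ such long queries have been found. In the second case $z$ is *tangled*. Let $T_r(z)$ be the set of points whose query was read, so that $|T_r(z)|\le n_0r^\gamma$. The *reach* of $z$ is the largest length of these queries.

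**Lemma 2.4.** We have $\mathbb P(z\text{ is tangled})\le r^{-10kA}$. For $\ell\ge r$, the reach exceeds $\ell$ with probability at most $Cr(\ell/r)^{1-\alpha}$.

*Proof.* Condition on the noise, on the set $\{z':|Y_{z'}|>r\}$, and on the queries outside this set. This determines the dirty points. The remaining queries are independent, with law $p(\,\cdot\mid |Y|>r)$. Each newly read query therefore exceeds $\ell$ with conditional probability at most $C(\ell/r)^{1-\alpha}$, which gives the second bound. Taking $\ell=r^2$, the probability of being tangled is at most $(Cn_0r^{\gamma+1-\alpha})^{n_0}\le Cr^{-11kA}$. ∎

**Lemma 2.5.** Suppose that $z=(x,t)$ is not tangled.

(i) A dirty path from $z$ without bad points is contained in $T_r(z)$.

(ii) Let $\ell\ge r^3$, and suppose that $Q=[x-2n_0\ell,x+2n_0\ell]\times[t-r,t]$ contains no bad point. Let $V$ be a set such that the points of $V\cap Q$ earlier than $t$ are dirty, and those later than $t-r$ have a parent in $V$. If these parents can be chosen within distance $\ell$, or if $z$ has reach at most $\ell$, then $z\notin V$.

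*Proof.* For (i), cut the path at its steps longer than $r^2$. By induction, each piece starts at a root $y$. Since $y$ is not bad, all of $\mathcal K_r(y)$ is read.

For (ii), suppose that $z\in V$ and follow parents in $V$ for $r$ steps. As long as the path stays in $Q$, it stays in $T_r(z)$ by (i). Including its next step, it has then made fewer than $n_0$ steps longer than $r^2$, each of length at most $\ell$. Its displacement is at most $n_0\ell+n_0r^{2+\gamma}\le2n_0\ell$, so it cannot leave $Q$. We obtain $r+1>n_0r^\gamma$ points of $T_r(z)$, a contradiction. ∎

**Definition 2.6.** The pair $(c,t)$ is *$r$-calm* if

- $[c-3r^B,c+3r^B]\times[t-r^2,t+r^H]$ contains no $r$-bad point, and
- every point of $[c-r^H,c+r^H]\times[t,t+r^H]$ is untangled and has reach at most $r^{B-1}$.

This event depends only on the rows in $(t-2r^2,t+r^H]$. Under $(B_r)$, Lemma 2.4 and the choice of $A$ and $B$ give
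$$
\mathbb P\big((c,t)\text{ is not }r\text{-calm}\big)\le r^{-10H}.\tag{2.1}
$$

## 3 Walls and fronts

With a scale $r$ we associate
$$
w=r^b,\quad v=r^{b-1},\quad \tau=r^{b-4},\quad \lambda=r^{2-b},\quad \delta=r^{14-b},\quad \delta_0=r^{25-b}.
$$
Here $w$ is the size of the regions to be removed, $\tau$ is the duration of one move, and $\delta$ is the strength of the push. Since $b(2-\alpha)\ge30$,
$$
w^{1-\alpha}\ge vw^{-\alpha}\ge r^4\delta_0.\tag{3.1}
$$

### 3.1 Comparison with a step

A *violation* of $\sigma\ge\xi$ is a point where $\sigma=-1$ and $\xi=+1$. If both processes follow $\Phi_\rho$, every violation after the starting time has a parent that is a violation. The next lemma says that violations caused by the initial background disappear.

**Lemma 3.1.** Let $\sigma$ and $\xi$ be $r$-admissible, with $\xi$ started at time $s$ from the step at $a$. Let $T\ge r$ and $\ell\ge r^3$. Let $I\supset[a-Tr,a+Tr]$ be an interval, and let $\hat I$ be its $(Tr+2n_0\ell)$-neighbourhood. Assume that:

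1. $\sigma\ge\eta_r^+$ on $\hat I\cap(-\infty,a+2r^2]$ at time $s$;
2. there is no bad point in $\hat I\times[s,s+T]$ and no tangled point in $I\times[s,s+T]$;
3. each violation in $\hat I\times(s,s+T]$ has a parent that is a violation;
4. these parents can be chosen within distance $\ell$, or all points of $I\times[s,s+T]$ have reach at most $\ell$.

Then $\sigma\ge\xi$ on $I$ at time $s+T$.

*Proof.* Work in the $2n_0\ell$-neighbourhood of $I$. At time $t$, Lemma 2.2 gives $\sigma\ge\eta^+_r$ up to $a+2r^2-r(t-s)$, and $\xi\le\eta_r^-$ from $a+r(t-s)$ on. A violation in either region is dirty. The two regions cover everything when $t\le s+r$, and they always cover the complement of $I$. Applying Lemma 2.5(ii) to the set of violations, we see that there is no earliest violation in $I\times[s+r,s+T]$. ∎

### 3.2 Pushing a front

Let $\rho\ge w$. We measure the position of the wall of a process $\xi$ at time $\tau$ by
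$$
X(\xi)=\sum_{x\in\mathbb Z_\tau,\ |x|\le10\tau r}\operatorname{sgn}\sum_{y\in\mathbb Z_\tau,\ |y-x|\le 2r}\xi(y,\tau).
$$
This is increasing in $\xi$, and it equals $a$ for the step at $a$ when $|a|\le9\tau r$.

For a configuration $\zeta$ on row $t\le\tau$, let $u_t(\zeta)$ be the expectation of $X$ under $\Phi_\rho$ started from $\zeta$. Let $D_t(\zeta,x)\ge0$ be the difference between this expectation with the value at $(x,t+1)$ forced to $+1$ and with it forced to $-1$. A site $x\in\mathbb Z_{t+1}$ with $|x|\le\tau r$ is *pivotal* for $\zeta$ if
$$
\zeta(x-1)=+1,\qquad\zeta(x+1)=-1,\qquad D_t(\zeta,x)\ge1 .
$$

**Statement $(W_r)$.** There is a set $\mathcal T\subset[0,\tau/2]$ of at least $\tau/r$ times with the following properties. For every $\rho\ge w$, the $\Phi_\rho$-process $\xi$ started at time $0$ from the step at $0$ satisfies:

(a) with probability at least $1-\tau^{-4}$, we have $|X|\le\tau r$ and $\xi\ge\eta^+_r$ on $[-2\tau r,X-3r^2]$ at time $\tau$;

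(b) $\|X\|_4\le r^2\sqrt\tau$;

(c) for $t\in\mathcal T$, the configuration $\xi_t$ has a pivotal site with probability at least $1-10^{-3}$;

(d) for $t\in\mathcal T$ and $\tau r\le y\le6w$, we have $\mathbb P(\xi(y,t)=+1)\le10^{-4}$.

Note that $\mathbb EX=0$ by symmetry.

Assume $(W_r)$. We now describe one *move* of a front $f\in\mathbb Z$ during $[s,s+\tau]$. Choose $a\in\{f-2r^2,f-2r^2-1\}$ outside $\mathbb Z_s$, and start $\xi$ at time $s$ from the step at $a$. All the notions above are translated by $(a,s)$. The process follows $\Phi_\rho$, with the following exception.

Suppose that $t\in s+\mathcal T$ and that $\xi_t$ has a pivotal site. Let $x$ be the leftmost one and put $z=(x,t+1)$. We may then *offer* an $\mathcal F_t$-measurable set $\mathcal A$ of values of $\omega_z$. It must have probability $P(\mathcal A)\ge\delta_0$, and on it we must have $N_z=0$, $|Y_z|>r$ and vote $-1$. If $\omega_z\in\mathcal A$, then with probability $\delta/P(\mathcal A)$ we change the vote to $+1$. We call this a *kick*.

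Let $Z=X-3r^2$ if the event in (a) holds, and $Z=-\tau r$ otherwise. The new front is $f'=a+Z$. The *advance* is $f'-f$, and $|f'-f|\le3\tau r$. Reflection, with or without spin flip, gives the analogous moves of fronts that advance to the left.

**Lemma 3.2.** Suppose that $\sigma\ge\eta_r^+$ on $[y,f]$ at time $s$, and that $[y,f]\times(s,s+\tau]$ has no bad point. Suppose that the hypotheses of Lemma 3.1 hold with $T=\tau$ and $I=[a-3\tau r,a+3\tau r]$. Then $\sigma\ge\eta_r^+$ on $[y+\tau r,f']$ at time $s+\tau$.

*Proof.* The kicked process is $r$-admissible. At time $s+\tau$ we have $\xi\ge\eta^+_r$ on $[a-2\tau r,f']$, by the event in (a) or, if that fails, by Lemma 2.2. Lemma 3.1 transfers this to $\sigma$. Lemma 2.2 covers $[y+\tau r,f-\tau r]$. ∎

**Lemma 3.3.** Assume $(W_r)$.

(i) Let an event be determined by $\xi$ and by $\eta_r^+(\cdot,s+\tau)$, and let it have probability $\beta$ without kicks. With kicks, its probability given $\mathcal F_s$ is at most $2\sqrt\beta$.

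(ii) Let $S$ be the advance of one front, or the sum of the advances of two fronts, during $[s,s+\tau]$. If the expected total number of offers given $\mathcal F_s$ is at least $\tau/(2r)$, then
$$
\mathbb E[e^{-\lambda S}\mid\mathcal F_s]\le e^{-\lambda r^7}.\tag{3.2}
$$

*Proof.* Take $a=s=0$. Obtain $\omega'$ from $\omega$ by replacing $\omega_z$ with $(0,-1,U')$ at each kick, where $U'$ is a new uniform variable. The kicked process is the $\Phi_\rho$-process driven by $\omega'$. The row $\eta^+_r(\cdot,\tau)$ is the same for $\omega$ and $\omega'$, since there are no kicks after time $\tau/2+1$.

Given $\mathcal F_t$, row $t+1$ of $\omega'$ has a density with respect to the original law. Without an offer, the density is $1$. With an offer, mass $\delta$ is moved from $\mathcal A$ to $\{N_z=0,Y_z=-1\}$, and both sets have probability at least $\delta_0$. In either case, the second moment of the density is at most $1+2\delta^2/\delta_0$.

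For a function $h\ge0$ of the rows $1,\dots,\tau$, let $h_t^2$ be the average of $h^2$ over the rows after $t$ under the original law. By Cauchy–Schwarz,
$$
\mathbb E[h_{t+1}(\omega')\mid\mathcal F_t]\le(1+2\delta^2/\delta_0)^{1/2}\,h_t(\omega').
$$
Since $\tau\delta^2/\delta_0=1/r$, iteration gives
$$
\mathbb E[h(\omega')\mid\mathcal F_0]\le2\|h(\omega)\|_2 .\tag{3.3}
$$
This proves (i).

An offer results in a kick with probability $\delta$, independently of the other sites of the row. A kick turns the value at $z$ from $-1$ into $+1$. Therefore
$$
\mathbb E[u_{t+1}(\xi_{t+1})\mid\mathcal F_t]=u_t(\xi_t)+\delta\,D_t(\xi_t,x)\,\mathbf 1\{\text{offer at }t\}.
$$
As $u_0(\xi_0)=0$, it follows that $\mathbb E[X\mid\mathcal F_0]$ is at least $\delta$ times the expected number of offers.

By (3.3), we have $\mathbb E[X^2\mid\mathcal F_0]\le2\tau r^4$, and the event in (a) fails with probability at most $2\tau^{-2}$. Hence
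$$
\mathbb E[S\mid\mathcal F_0]\ge\frac{\delta\tau}{2r}-Cr^2\ge r^8,\qquad \mathbb E[S^2\mid\mathcal F_0]\le C\tau r^4 .
$$
Finally, $|\lambda S|\le1$ and $\lambda\tau r^4=r^2$. The inequality $e^{-y}\le1-y+y^2$ for $|y|\le 1$ now gives (3.2). ∎

### 3.3 Collapse of a mixed region

A process is *$r$-sharp* at a given time, with *centre* $c$, *radius* $d$ and *window* $L$, if it is $\ge\eta^+_r$ on $[c-L,c-d]$ and $\le\eta^-_r$ on $[c+d,c+L]$.

**Statement $(C_r)$.** Let $\rho\ge5w$, and let $\sigma$ be an adapted process following $\Phi_\rho$ after time $s$. Suppose that it is $r$-sharp at time $s$, with an $\mathcal F_s$-measurable centre $c$, radius $w$ and window $L\in[r^B,2r^B]$. Then there is an $\mathcal F_{s+w^2}$-measurable $c'$ with $|c'-c|\le w^3$ such that the following holds outside an event of conditional probability $e^{-\sqrt r}$. If $(c,s)$ is $r$-calm, then $\sigma$ is $r$-sharp at time $s+w^2$, with centre $c'$, radius $v$ and window $L-2w^3$.

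**Proposition 3.4.** $(W_r)$ implies $(C_r)$.

*Proof.* The idea is that each spin in the mixed region pushes one of its two ends inwards.

Start a plus front at $f=c-w$, advancing to the right, and a minus front at $g=c+w$, advancing to the left. Perform $w^2/\tau$ moves of each. If $g-f<v$ after a move, decrease $f$ so that $g-f=v$. If $g-f>4w$, stop.

Consider one move. Let $\xi$ and $\xi'$ be the step processes of the two fronts, and let $M$ be the middle third of $[f,g]$. When $\xi_t$ has a pivotal site $x$, offer the set
$$
\{N_z=0,\ \ x+Y_z\in M,\ \ \xi(x+Y_z,t)=-1,\ \ \sigma(x+Y_z,t)=+1\},
$$
provided that its probability is at least $\delta_0$. The queries involved have length in $(r,5w]$. Treat $\xi'$ symmetrically.

Fix $t\in s+\mathcal T$. By (c) and Lemma 3.3(i), $\xi_t$ lacks a pivotal site with probability at most $0.07$. By (d), Lemma 3.3(i) and Markov's inequality, $\xi_t$ is plus on more than a quarter of $M$ with probability at most $0.08$. The symmetric bounds hold for $\xi'_t$.

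So with probability at least $1/2$, both processes have pivotal sites, and at least half of the sites of $M$ have $\xi_t=-1$ and $\xi'_t=+1$. Each such site counts for one of the two offers, according to the value of $\sigma$ there. One of the two sets then has probability at least $vw^{-\alpha}/C\ge\delta_0$, by (3.1). Thus (3.2) applies to the sum of the advances.

Let $G_i$ be $g-f$ after $i$ moves, with $G_i=-\infty$ if we stopped before move $i$. Conditionally on $\mathcal F_s$,
$$
\mathbb Ee^{\lambda G_{i+1}}\le e^{-\lambda r^7}\,\mathbb Ee^{\lambda G_i}+e^{\lambda v},\qquad\text{so}\qquad \mathbb Ee^{\lambda G_i}\le e^{2\lambda w-i\lambda r^7}+ie^{\lambda v}.
$$
Recall that $\lambda v=r$ and $\lambda w=r^2$. By Markov's inequality, except with probability $e^{-\sqrt r}$, we never stop and we end with $g-f\le2v$. Put $c'=f+v$. Each move, together with its adjustment, shifts $f$ by at most $9\tau r$, so $|c'-c|\le w^3$.

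At a kick of $\xi$, the vote of $\sigma$ is also $+1$. Hence every violation of $\sigma\ge\xi$ has a parent that is a violation. If $(c,s)$ is calm, Lemma 3.2 therefore applies to each move with $\ell=r^{B-1}$, and so does its mirror image. This gives the asserted sharpness. ∎

### 3.4 The mobility of a wall

**Proposition 3.5.** Let $q=\lfloor r^{1/(5b)}\rfloor\ge r_0$. If $(B_{q'})$ and $(C_{q'})$ hold for $r_0\le q'\le q$, and $\varepsilon$ is small depending only on $r_0$, then $(W_r)$ holds.

*Proof.* Put $w_0=q^b$. We have $w_0^5\le r$ and $\tau^{6b}\le q^{H-1}$.

*Step 1: following the wall.* Apply $(C_q)$ successively at the multiples of $w_0^2$, starting with centre $0$ and window $2q^B$. If sharpness ever fails, keep the centre unchanged from then on. Let $c(t)$ be the latest centre at time $t$. For $t\le\tau$ we have $|c(t)|\le\tau w_0$, and the jumps of $c(t)$ are at most $w_0^3\le r$.

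Let $\Omega$ be the event that:

- all $(c,t)$ with $|c|\le\tau r$ and $0\le t\le\tau$ are $q$-calm;
- all the collapses up to time $\tau$ succeed;
- each block $\{y:|y-x|\le2r\}$ of row $\tau$, with $|x|\le20\tau r$, has a fraction at most $1/10$ of $q$-dirty points.

By (2.1), $(C_q)$ and Lemma 2.3, $\mathbb P(\Omega^c)\le q^{-8H}$. On $\Omega$, Lemma 2.2 shows that $\xi$ is $q$-sharp at every time $t\le\tau$, with centre $c(t)$, radius $r$ and window $q^B$. Together with $(B_q)$, this gives (d). It also gives $|X-c(\tau)|\le4r$ on $\Omega$.

Let $\varphi^{a,s}$ be the $\Phi_\rho$-process started at time $s\in[0,\tau]$ from the step at $a$. We claim that
$$
|\mathbb EX(\varphi^{a,s})-a|\le1/10\qquad\text{for }|a|\le2\tau r.\tag{3.4}
$$
Indeed, define $X'$ like $X$, with the range of $x$ centred at $a$. Then $\mathbb EX'=0$ by symmetry. On $\Omega$, Lemma 2.2 shows that the block signs with $8\tau r\le|x|\le12\tau r$ are $+1$ on the left and $-1$ on the right. In that case $X=X'+a$, and (3.4) follows.

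*Step 2: fluctuations.* Let $t\le\tau-q$, and choose $a^\pm\notin\mathbb Z_t$ within distance $1$ of $c(t)\pm2r$. On $\Omega$, Lemma 3.1 at scale $q$ and its mirror image give
$$
\varphi^{a^-,t}\le\xi\le\varphi^{a^+,t}\quad\text{on }[-20\tau r,20\tau r]\text{ at time }\tau.\tag{3.5}
$$
The two outer processes use only rows after $t$. By (3.4),
$$
|u_t(\xi_t)-c(t)|\le5r+C\tau r\,\mathbb P(\Omega^c\mid\mathcal F_t).
$$
For $\tau-q<t\le\tau$, the same bound follows from $|X-c(\tau)|\le4r$. So the increments $d_t$ of the martingale $u_t(\xi_t)$ satisfy $\|d_t\|_4\le Cr$. Burkholder's inequality, in the form $\|\sum d_t\|_4\le C(\sum\|d_t\|_4^2)^{1/2}$, gives (b).

Now take $t=\tau-r$ in (3.5). By the definition of $\eta_r^+$, we have $\varphi^{a^-,t}\ge\eta^+_r$ on $(-\infty,a^--r^2)$ at time $\tau$. On $\Omega$ we also have $X\le c(t)+r^2$ and $|X|\le\tau r$. This gives (a).

*Step 3: descent to a perfect step.* Put $q_0=q$, $q_{j+1}=\lceil q_j^{1-1/b}\rceil$ and $w_j=q_j^b$. Let $J$ be the last index with $q_J\ge r_0$. Then $q_{j+1}<q_j\le q_{j+1}^2$ and $q_J\le r_0^2$. Given a multiple $t_0$ of $w_0^2$, set
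$$
t_{j+1}=t_j+w_j^2,\qquad t=t_J+w_J^3 .
$$
Then $t-t_j\le w_j^4$ for every $j$. Let $\mathcal T$ be the set of times $t\le\tau/2$ obtained in this way. It has at least $\tau/r$ elements. Fix one of them.

Put $c_0=c(t_0)$. Say that *level $j$ is reached* if $\xi$ is $q_j$-sharp at time $t_j$, with centre $c_j$, radius $w_j$ and window $q_j^B$. In that case let $c_{j+1}$ be the centre given by $(C_{q_j})$. Otherwise let $c_{j+1}=c_j$.

Let $E_j$ be the event that $(c_j,t_j)$ is not $q_j$-calm. Include in $E_J$ also the event that there is noise in $[c_J-4q_J^B,c_J+4q_J^B]\times(t_J-2q_J^2,t_J+q_J^H]$.

For $j\ge1$, the centre $c_j$ lies within $w_{j-1}^3$ of $c_{j-1}$. The latter is known at time $t_{j-1}\le t_j-2q_j^2$, before the rows on which calmness depends. For $j=0$ we have $|c_0|\le\tau r$. A union bound over the possible centres gives, for small $\varepsilon$,
$$
\mathbb P(E_j)\le q_j^{-8H}.\tag{3.6}
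$$

Level $0$ is reached on $\Omega$. Suppose that level $j$ is reached, that its collapse succeeds, and that neither $E_j$ nor $E_{j+1}$ occurs. Lemma 2.2, applied from time $t_{j+1}-q_j$, gives $\eta^+_{q_j}\ge\eta^+_{q_{j+1}}$ and $\eta^-_{q_j}\le\eta^-_{q_{j+1}}$ at time $t_{j+1}$, within distance $q_{j+1}^B$ of $c_{j+1}$. Since $q_j^{b-1}\le w_{j+1}$, level $j+1$ is reached.

Suppose that level $J$ is reached and $E_J$ does not occur. Then $\eta_{q_J}^\pm=\pm1$ throughout the window, which shrinks at speed at most $q_J$. Let $x_-$ be the leftmost minus and $x_+$ the rightmost plus in the window.

The vote at $x_--1$ in the next row is $+1$ if $-\rho\le Y<0$, or if $|Y|>\rho$ and $U<1/2$. Here we use that the bound on the reach keeps the target inside the window. This event has probability $1/2$, and on it $x_-$ increases by at least $1$. Otherwise $x_-$ decreases by at most $1$.

The symmetric statement holds for $x_+$. It involves a different site unless the configuration is a step, and a step remains a step. Until then, $x_+-x_-$ is dominated by a walk with increments $-2,0,2$ of probabilities $\frac14,\frac12,\frac14$. So a step forms within time $w_J^3$, except with probability $Cw_J^{-1/2}$.

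Let $\Gamma\in\mathcal F_t$ be the event that all levels are reached and that, within distance $\frac34q_J^B$ of $c_J$, the configuration $\xi_t$ is the step at some $c$ with $|c-c_J|\le2w_J^3$. The $q_j$ are distinct integers, all at least $r_0$, so summing the errors gives $\mathbb P(\Gamma^c)\le10^{-4}$. On $\Gamma$ we have $|c-c_j|\le w_j^4$ for all $j$, and $|c|\le\tau r$.

*Step 4: the effect of one vote.* We work on $\Gamma$. Let $\xi^\pm$ be the process $\xi$ with the value at $(c,t+1)$ forced to $\pm1$. Put
$$
\varphi^\pm=\varphi^{c\pm1,t+1},\qquad G=X(\varphi^+)-X(\varphi^-)\ge0 .
$$
By (3.4), $\mathbb E[G\mid\mathcal F_t]\ge1.8$. We will show that
$$
X(\xi^\pm)=X(\varphi^\pm)\ \text{ if no }E_j\text{ occurs},\qquad\quad \mathbb E\Big[G;\ \Gamma\cap\bigcup_jE_j\Big]\le\sum_jq_j^{-4H}.\tag{3.7}
$$
Since $X(\xi^+)\ge X(\xi^-)$ always, the first assertion gives $D_t(\xi_t,c)\ge1.8-\mathbb E[G;\bigcup_j E_j\mid\mathcal F_t]$. The second assertion and Markov's inequality then give (c).

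Say that row $t+1+s$ has *age* $s$, and consider only rows up to $\tau$. The *cone* consists of the points with $|x-c|\le s^{6b}$. At time $\tau$ it contains all the sites on which $X$ depends. Level $i$ *governs* the ages in $[2q_i,2q_{i-1})$, where $q_{-1}=\infty$.

*Claim.* Let $s_*\ge2q_J$, and let $V$ be a set whose points of age greater than $s_*/2$ have a parent in $V$. Assume the following for each level $i$ that governs some age $\ge s_*$:

- $E_i$ does not occur;
- every point of $V$ with age $s\in[q_i,2q_{i-1})$ and $|x-c|\le q_i^B/2$ is $q_i$-dirty, unless it lies in the cone and $s\ge s_*$.

Then $V$ contains no point of the cone of age $\ge s_*$.

To see this, take an earliest such point, of age $s$ governed by level $i$. It lies in the smaller box in the definition of the calmness of $(c_i,t_i)$. Moreover $s-q_i\ge s/2\ge\max(q_i,s_*/2)$. Lemma 2.5(ii), at scale $q_i$ with $\ell=q_i^{B-1}$, gives a contradiction.

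Suppose that no $E_j$ occurs. Take $V=\{\xi^+\ne\varphi^+\}$ and $s_*=2q_J$. At ages below $2q_J$, the two processes are the same step within distance $q_J^B/2$ of $c$, because there is no noise and the query at the only tie stays in that region. At an age $s\in[q_i,2q_{i-1})$, Lemma 2.2 shows that both are $q_i$-sharp with centre $c$, radius $w_i^5+q_is\le s^{6b}$ and window $q_i^B/2$. So their disagreements outside the cone are dirty. The claim gives $X(\xi^+)=X(\varphi^+)$. The same argument gives $X(\xi^-)=X(\varphi^-)$.

Now suppose that $j$ is the smallest index for which $E_j$ occurs, and put $s_j=q_j^H$. By (3.6), it suffices to show that this case contributes at most $s_j^4\,\mathbb P(E_j)$ to the expectation in (3.7). If $s_j^2>\tau$, this follows from $G\le C\tau r\le s_j^4$. In particular, this covers $j=0$.

If $s_j^2\le\tau$, start $\Phi_\rho$-processes $\psi^\pm$ at age $s_j$ from the steps at $c\pm d$, where $d\in\{20s_j^2,20s_j^2+1\}$ has the right parity. Let $V$ be the set of violations of $\psi^+\ge\varphi^+$, and take $s_*=2s_j$. Only levels $i<j$ govern ages $\ge s_*$.

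For such a level and an age $s\ge s_j$ in $[q_i,2q_{i-1})$, Lemma 2.2 gives $\psi^+\ge\eta^+_{q_i}$ up to $c+d-s^2$, and $\varphi^+\le\eta^-_{q_i}$ from $c+1+s^2$ on. These regions cover the whole window when $s<2s_j$, and they always cover the complement of the cone. The claim yields $X(\varphi^+)\le X(\psi^+)$. Symmetrically, $X(\varphi^-)\ge X(\psi^-)$.

Thus $G\le X(\psi^+)-X(\psi^-)$ in the case considered. The right side is always nonnegative. By (3.4), its expectation given $\mathcal F_{t+1+s_j}$ is at most $2d+1\le s_j^4$. Since $\Gamma\cap E_j\in\mathcal F_{t+1+s_j}$, the required bound follows. ∎

## 4 Stability of the two phases

### 4.1 Erasing droplets

**Proposition 4.1.** Let $r=\lfloor R^{1/k}\rfloor\ge r_0$. Then $(B_r)$ and $(W_r)$ imply $(B_R)$.

*Proof.* We have $r^k\le R\le r^{k+1}$. By Lemma 2.2, $\eta_R^+(x,t)\ge\eta_r^+(x,t)$ unless $[x-R^2,x+R^2]\times(t-R,t]$ contains an $r$-bad point. The latter has probability at most $r^{-2}\le1/r-1/R$. This proves the second inequality of $(B_R)$.

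For the first, let $z_0=(1,0)$ and $\mathcal B=[-R^5,R^5]\times[-3R,0]$. The words bad, dirty and tangled refer to scale $r$ unless stated otherwise.

*Step 1: grouping the bad points.* The badness events of points at mutual sup-distance greater than $4r^3$ are independent. So $\mathcal B$ contains $m$ such bad points with probability at most $(R^7r^{-A})^m\le R^{-2A}$. We may therefore assume that its bad points are covered by at most $m$ squares of radius $4r^3$, centred at bad points. Call a time *busy* if its row meets one of these squares. By Lemma 2.4, at a further cost $R^{-2A}$, we may assume that $\mathcal B$ has no tangled point.

Let $K\ge2n_0+4$ be a constant, to be fixed below. Start with $n=w$ and the abscissas of the centres of the squares. Whenever two abscissas are within $K^3n$ of each other, discard one and replace $n$ by $K^4n$. We end with $n=K^{4j}w$ for some $j<m$. The bad points then lie in at most $m$ *columns* $[c-n,c+n]$, whose centres are more than $K^3n$ apart.

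*Step 2: distant votes favour plus.* Fix deterministic values of $c$ and $n$, and put $\rho=Kn$. Call a query at $z=(x,t)$ with $|Y_z|>\rho$ *safe* if its target $(y,t-1)$ satisfies
$$
2n<|y-c|\le K^3n/2\qquad\text{and}\qquad\eta_r^+(y,t-1)=+1 .
$$
Let $\pi_z$ be the probability that the query is safe, given $\mathcal F_{t-1}$ and $|Y_z|>\rho$.

The conditional law of $Y_z$ has atoms at most $C/\rho\le r^{-5}$. So for $|x-c|\le K^2n$, Lemma 2.3 gives, except with probability $e^{-\sqrt r}$,
$$
1-\pi_z\le\frac1{10}+\frac{Cn}{\rho}+\frac{p(|Y|>K^3n/4)}{p(|Y|>Kn)}\le\frac1{10}+\frac CK+CK^{2(1-\alpha)}\le\frac14,\tag{4.1}
$$
once $K$ is large. We may assume (4.1) for all relevant $c,n,z$, whose number is polynomial in $R$.

Define a field $\tilde\omega$ by modifying $\omega$ at the points where $|Y_z|>\rho$. There, put $\tilde U_z=\pi_zU_z$ if the query is safe, and $\tilde U_z=\pi_z+(1-\pi_z)U_z$ otherwise. Also replace $Y_z$ by an independent copy conditioned to be longer than $\rho$.

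Each row of $\tilde\omega$ has the original law and is independent of the past. The backgrounds $\eta_r^\pm$ and the notion of $r$-admissibility are unchanged. Under (4.1), a query with $|Y_z|>\rho$ and $\tilde U_z<3/4$ is safe.

*Step 3: attempts.* For $s\in[-3R,0]$ and an integer $d\in[n,2n]$, the *attempt* $(c,n,s,d)$ starts two plus fronts at $c\pm d$ at time $s$, both advancing inwards. Each makes $w^2/\tau$ moves under $\Phi_\rho$, driven by $\tilde\omega$. At every opportunity we offer
$$
\{N_z=0,\ |Y_z|>\rho,\ 1/2\le\tilde U_z<3/4\}.
$$
This set has probability at least $w^{1-\alpha}/C\ge\delta_0$, by (3.1). By (c) and Lemma 3.3(i), estimate (3.2) applies to each front.

The maximal inequality for supermartingales shows that a front ever retreats by more than $v$ from its starting point with probability at most $e^{-\lambda v}=e^{-r}$. It fails to pass $c$ with probability at most $\exp(2\lambda n-\lambda r^7w^2/\tau)\le e^{-r}$. There are polynomially many attempts, so we may assume that neither failure happens in any of them.

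*Step 4: confining the droplets.* Let $\sigma$ be the lower $R$-dynamics started from all plus at time $-3R$. Choose $L\in[R^4,R^5/2]$ such that no bad point of $\mathcal B$ has $\big||x|-L\big|\le R^2$. Discard the columns with $|c|>L$.

We attach to each remaining column a time-dependent interval, its *zone*, which is initially empty and evolves as follows.

- At each time step, a nonempty zone grows by $r$ on both sides.
- At a busy time, the zone is then enlarged to the smallest interval $[c-d,c+d]$ containing it, with $d\ge n$.
- At the first time $s$ after a busy period, we launch the attempt $(c,n,s,d)$, where $d$ is the current radius.
- After each move completed without a busy time, the zone becomes the open interval between the two fronts. The attempt ends when the zone is empty or a busy time arrives.

The radius never exceeds $n+m(v+\tau r+r)+9mr^4\le2n$. We prove by induction on $t$ that
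$$
\sigma\ge\eta_r^+\quad\text{on }\{|x|\le L-r(t+3R)\}\text{ outside the zones.}\tag{4.2}
$$
The first three rules preserve (4.2), by Lemma 2.2.

For the fourth, we apply Lemma 3.2 with $\ell=\rho$. The interval $\hat I$ lies in $[c-K^2n,c+K^2n]$, so only hypotheses 3 and 4 of Lemma 3.1 need checking. Let $\xi$ be the step process of the move. Where $|Y_z|\le\rho$, the processes $\sigma$ and $\xi$ use the same rule.

Where $|Y_z|>\rho$, the vote of $\xi$ can be $+1$ only if $\tilde U_z<3/4$, and then the query is safe. Its target lies outside all the zones, and its length is less than $R$. By (4.2) at the previous time, the vote of $\sigma$ is also $+1$. In both cases a violation has a violating parent within distance $\rho$. This proves (4.2).

Each attempt ends within time $w^2$, so the zones cover at most $r^{3b+1}$ space-time points in total. Repeat the construction with the spins flipped, and let $\mathcal H$ be the union of all the zones of both constructions. Altogether, the excluded events have probability at most $R^{-A}$.

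*Step 5: the point $z_0$ is not $R$-bad.* Let $\mathcal S$ be the union of $\mathcal H$ and the set of $r$-dirty points. In $[-R^4/2,R^4/2]\times[-2R,0]$, the set $\mathcal H$ contains all the bad points, and $\mathcal S$ contains $\{\sigma=-1\}$. In this box $\eta^+_R\ge\sigma$, and the flipped statement also holds. Hence $\mathcal S$ contains all its $R$-dirty points.

Let $\mathcal P$ be the set of points reached from $z_0$ by paths of at most $R$ steps, each of length at most $R^2$, that stay in $\mathcal S$ after $z_0$. Cut such a path after its last visit to $\mathcal H$. By Lemma 2.5(i), the remainder lies in $T_r(y)$, where $y$ is $z_0$ or a parent of a point of $\mathcal H$. Therefore
$$
|\mathcal P|\le|\mathcal H|+(3|\mathcal H|+1)\,n_0r^\gamma\le r^{3b+3}\le R^\gamma .
$$
As $R^\gamma<R$, this implies $|\mathcal K_R(z_0)|\le R^\gamma$.

Finally, suppose that $\eta_R^+$ violates its rule at $z_0$. Then the lower $R$-dynamics started from all plus at time $-R$ differs at $z_0$ from the one started at time $-R-1$. They must differ along a path of $R$ steps, each of length at most $R$. On this path $\sigma=-1$, so $|\mathcal P|>R$, a contradiction. The argument for $\eta_R^-$ is the same. ∎

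### 4.2 The induction proving phase transition

**Theorem 4.2.** Let $1<\alpha<2$, and let $p$ be as in Section 1. For every $\kappa\in(0,1)$ there is $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$, the automaton (1.1) has translation-invariant stationary measures $\mu^+$ and $\mu^-$ with
$$
\int\sigma(0)\,d\mu^+=-\int\sigma(0)\,d\mu^-\ge1-\kappa .
$$
For $\varepsilon>2/3$ the stationary measure is unique.

*Proof.* Take $r_0\ge6/\kappa$ large enough for all the preceding estimates. We first treat finitely many initial scales by making $\varepsilon$ small.

If there is no noise in its box of dependence, a point is neither dirty nor bad. This gives $(B_r)$ for $r_0\le r<r_0^k$.

Next let $r_0\le r<r_0^{5b}$. Without noise, a step remains a step under $\Phi_\rho$, and its position is a simple symmetric random walk whose final value is $X$. So the event in (a) is certain, $\|X\|_4\le2\sqrt\tau$, the wall site has $D_t=2$, and the probability in (d) is zero.

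The variables involved, including those with one value forced, depend only on the ancestors in the rows $0,\dots,\tau$ of finitely many points. The set of these ancestors is independent of the noise, and its size is bounded in terms of $r$. Switching on the noise therefore changes these variables with probability $O_r(\varepsilon)$, uniformly in $\rho$. They are bounded, so $D_t$ at the wall site changes by $O_r(\varepsilon)$ in $L^1$. Hence $(W_r)$ holds for small $\varepsilon$, with $\mathcal T=[0,\tau/2]\cap\mathbb Z$.

Propositions 3.4, 3.5 and 4.1 now give $(B_r)$, $(W_r)$ and $(C_r)$ for all $r\ge r_0$, by strong induction.

Start (1.1) from all plus at time $0$. By monotonicity, its law decreases to a translation-invariant measure $\mu^+$. This measure is stationary, because the transition probabilities are continuous. For $t\ge r_0$, the process is $t$-admissible, so $\sigma_t(x)\ge\eta_t^+(x,t)$ for $x\in\mathbb Z_t$. By $(B_t)$,
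$$
\mathbb P(\sigma_t(x)=-1)\le3/r_0\le\kappa/2 .
$$
This is the bound for $\mu^+$, and the spin flip gives $\mu^-$.

For the last assertion, run the processes from all plus and from all minus with the same $\omega$. The probability that they disagree at $(x,t)$ is at most $(3(1-\varepsilon))^t$, which tends to zero when $\varepsilon>2/3$. Every other initial condition stays between these two. ∎

**Remark 4.3.** The process $(-1)^t\sigma_t$ follows (1.1) with minority in place of majority. At small noise, the long-range minority rule therefore has an orbit of period two, alternating between $\mu^+$ and $\mu^-$.

## 5 Concluding Remarks

The argument loses powers of $r$ in (3.1) and does not reach $\alpha=2$. At that exponent, drift and diffusion are of the same order, and we expect the answer to depend on the constant in the tail of $p$. We also do not prove ergodicity at small noise for $\alpha>2$.

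The two nearest-neighbour votes ensure that, without noise, a step remains a step. This is what starts the induction. The rules of [4], in which all the votes are sampled from $p$, lack this property. It remains open whether they order at small noise.

## References

[1] L. Affonso, R. Bissacot, H. Corsini, K. Welsch, *Phase transitions on 1d long-range Ising models with decaying fields: a direct proof via contours*, arXiv:2412.07098.

[2] R. Bissacot, H. Corsini, *A cluster expansion and the decay of correlations of the 1D long-range Ising model at low temperatures*, arXiv:2602.12447.

[3] M. Cassandro, P. A. Ferrari, I. Merola, E. Presutti, *Geometry of contours and Peierls estimates in d=1 Ising models with long range interactions*, J. Math. Phys. 46 (2005).

[4] F. Corberi, S. dello Russo, L. Smaldone, *Ordering kinetics with long-range interactions: interpolating between voter and Ising models*, arXiv:2404.06917.

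[5] R. Durrett, *Oriented percolation in two dimensions*, Ann. Probab. 12 (1984).

[6] F. J. Dyson, *Existence of a phase-transition in a one-dimensional Ising ferromagnet*, Comm. Math. Phys. 12 (1969).

[7] J. Fröhlich, T. Spencer, *The phase transition in the one-dimensional Ising model with $1/r^2$ interaction energy*, Comm. Math. Phys. 84 (1982).

[8] P. Gács, *Reliable cellular automata with self-organization*, J. Stat. Phys. 103 (2001).

[9] L. Gray, *The behavior of processes with statistical mechanical properties*, in Percolation Theory and Ergodic Theory of Infinite Particle Systems, Springer, 1987.

[10] G. Grinstein, C. Jayaprakash, Y. He, *Statistical mechanics of probabilistic cellular automata*, Phys. Rev. Lett. 55 (1985).

[11] B. Jahnel, J. Köppl, *Time-periodic behaviour in one- and two-dimensional interacting particle systems*, arXiv:2402.12300.

[12] J. L. Lebowitz, H. Rost, *The Einstein relation for the displacement of a test particle in a random environment*, Stochastic Process. Appl. 54 (1994).

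[13] J. Littin, P. Picco, *Quasi-additive estimates on the Hamiltonian for the one-dimensional long range Ising model*, J. Math. Phys. 58 (2017).

[14] A. Toom, *Stable and attractive trajectories in multicomponent systems*, in Multicomponent Random Systems, Dekker, 1980.

[15] B. Zhang, H. Schmid, J. Knolle, *Criticality of the long-range nonreciprocal Ising model*, arXiv:2612.35625.
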